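\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Greedy}{\textsc{Greedy}}
\newcommand{\Match}{\textsc{Match}}
\newcommand{\Pack}{\textsc{Pack}}
\newcommand{\Assign}{\textsc{Assign}}

\begin{document}

\title{Assigning Jobs without Money and without Randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the assignment of selfish jobs to machines of limited capacity when payments are not allowed. Every job has a size, and a value for each machine, and it may hide some of the machines it is compatible with. This is the size-invariant generalized assignment problem of Dughmi and Ghosh. The known strategyproof mechanisms with a constant approximation ratio for it are all randomized.

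We show that randomness is not needed. We give a deterministic strategyproof mechanism that runs in polynomial time, never exceeds a capacity, and has a constant approximation ratio for arbitrary sizes, values and capacities. The constant is large. If all machines have the same capacity, a much simpler mechanism achieves a ratio of~$5$.
\end{abstract}

\section{Introduction}

In the generalized assignment problem, jobs are to be placed on machines so as to maximize their total value without overloading a machine. Dughmi and Ghosh~\cite{DG10} introduced a strategic version in which sizes, values and capacities are public, but only the job knows which machines it can run on. Each job wants a machine of high value to itself, and it may hide a poor machine in the hope of being given a better one. A mechanism is \emph{strategyproof} if this never pays off. In this paper, we study the \emph{size-invariant} problem, where the size of a job is the same on all machines while its value depends on the machine arbitrarily. Our question is whether a deterministic strategyproof mechanism can always obtain a constant fraction of the optimum.

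With randomization, a ratio of $4$ has long been known~\cite{DG10,CGL14}. The role of the coin is familiar from the knapsack problem. Packing greedily by density is good for small jobs, giving each machine to a single job is good for large jobs, and a random choice between the two is good in expectation. Returning the better of the two solutions, however, invites manipulation. A job may be large for one machine and small for another, so it contributes to both solutions and can weaken the one that it likes less. To our knowledge, no deterministic mechanism was known whose ratio is independent of the numbers of jobs and machines, even with unlimited running time.

We give such a mechanism, and it runs in polynomial time. The mechanism groups jobs and machines into levels by size. It decides for each level whether its machines go to large or to small jobs, using a test that every job can only move in its own favor. The difficulty is that the small jobs which win a level cannot all be served in a strategyproof way. We therefore divide the levels into bands and let each band serve either its large or its small jobs. Close to the threshold between these two options, a band has to forgo both. We couple the thresholds of two neighboring bands so that they are never close to their thresholds at the same time.

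The ratio that we prove is $3\cdot10^{13}$. We have not tried to optimize it, and it is far from the lower bound of~$2$~\cite{DG10}. For machines of identical capacity we obtain a ratio of~$5$. The main result extends to sizes that vary between machines by a bounded factor, but we leave the case of unrestricted machine-dependent sizes open. Throughout, jobs misreport by hiding, as in~\cite{CGL11,CKK24,CKKM26}. The definition in~\cite{DG10} also lets a job declare machines that it cannot use, and we make no claim about such reports.

\subsection*{Related work}

Approximate mechanism design without money goes back to Procaccia and Tennenholtz~\cite{PT13}. For the \emph{assignment} problem, Dughmi and Ghosh~\cite{DG10} give mechanisms that are strategyproof in expectation, with ratio $4$ in the size-invariant case and a logarithmic ratio in general. For matchings, they show that the best deterministic ratio is~$2$. Chen et al.~\cite{CGL11,CGL14} give lotteries over deterministic strategyproof mechanisms, with ratio $4$ in the size-invariant case and a constant ratio in general. Colini-Baldeschi et al.~\cite{CKST24} study group strategyproofness and predictions. They obtain deterministic mechanisms when sizes depend only on the machine, and when each job has a single value equal to its size. For the size-invariant problem they again randomize. Fadaei and Bichler~\cite{FB16} let the machines be the agents.

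In \emph{multi-demand} problems, an agent owns several items. A single knapsack is considered by Chen et al.~\cite{CGL11}, Feigenbaum and Johnson~\cite{FJ15}, and Cembrano et al.~\cite{CKK24}, who give a deterministic $3$-approximation. Cembrano et al.~\cite{CKKM26} give randomized mechanisms for $2$-exchange systems and for assignment problems in which an agent owns several jobs.

Our mechanism uses several known \emph{techniques}. Its subroutines are the greedy mechanisms of~\cite{DG10}, and it treats a dominant agent separately, as in~\cite{CKK24}. Weighing a large item against all smaller ones is the test that defines the swap items of Disser et al.~\cite{DKMS13} for a single knapsack. We analyze our test with the be-the-leader argument from online learning~\cite{KV05} and a theorem of Shapley~\cite{Sha62}. Thresholds that depend on the other agents in an asymmetric way are used by Aggarwal et al.~\cite{AFGHIS05} to derandomize auctions.

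\section{Preliminaries}

An instance consists of a set $\J$ of jobs and a set of machines. Job $i$ has a \emph{size} $s_i$, machine $j$ has a \emph{capacity} $c_j$, and the pair $(i,j)$ has a \emph{value} $v_{ij}$. These numbers are public, positive and rational. The jobs report a set $E$ of compatible pairs, called \emph{edges}, and we assume $s_i\le c_j$ for all $(i,j)\in E$. We write $E_{-i}$ for the set of edges that do not belong to job~$i$. An \emph{assignment} is a subset of $E$ with at most one edge per job, such that the jobs on each machine $j$ have total size at most $c_j$. The maximum value of an assignment is $\OPT(E)$.

A \emph{mechanism} maps every set $E$ to an assignment. The utility of a job is the value of its assigned edge, or $0$ if it has none. The mechanism is \emph{strategyproof} if, whenever $E_{-i}\subseteq E'\subseteq E$, the utility of $i$ for $E'$ is at most its utility for $E$. It has \emph{ratio} $\alpha$ if its assignment always has value at least $\OPT(E)/\alpha$.

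For a set $F$ of edges, supplies $\sigma_i>0$ and capacities $\kappa_j>0$, let
\[
\LP(F,\sigma,\kappa)=\max\Bigl\{\sum_{(i,j)\in F}\frac{v_{ij}}{\sigma_i}\,y_{ij}\;\Big|\;\sum_j y_{ij}\le\sigma_i\ \ \forall i,\quad \sum_i y_{ij}\le\kappa_j\ \ \forall j,\quad y\ge0\Bigr\}.
\]
This value is monotone and subadditive in $F$. Deleting a job lowers it by at most the value of that job's best edge. For unit supplies and capacities, it is the maximum value of a matching in~$F$.

\section{Solving the Size-Invariant Assignment Problem}

In this section, we construct a deterministic strategyproof mechanism with a constant ratio. We begin by reviewing two classical tools, with proofs of the forms in which we need them.

The procedure $\Greedy(F,\sigma,\kappa)$ scans the edges of $F$ by non-increasing \emph{density} $v_{ij}/\sigma_i$, with ties broken by a fixed order on all pairs. It sets $y_{ij}$ to the minimum of the remaining supply of $i$ and the remaining capacity of~$j$. This is the fractional mechanism of~\cite{DG10}. For each job, the procedure outputs the first edge with $y_{ij}>0$, if there is one.

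\begin{lemma}\label{lem:greedy}
The output $X$ of $\Greedy(F,\sigma,\kappa)$ has the following properties.
\begin{enumerate}
\item[(a)] For $r\ge1$, the value of $X$ is at least $\LP(F,\sigma,r\kappa)/(1+r)$.
\item[(b)] The supplies of the jobs that $X$ places on machine $j$ sum to at most $\kappa_j$ plus the largest of them. For unit supplies and capacities, $X$ is a matching.
\item[(c)] The value that job $i$ receives does not decrease if we add edges of $i$, delete other jobs, or add edges at machines that had none.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $V$ be the objective value of $y$. The edges of a job are scanned by non-increasing value, so $X$ has value at least~$V$. Let $\alpha_i$ be the density of the edge that exhausts job $i$, and $\beta_j$ the density of the edge that exhausts machine $j$, or $0$ if there is no such edge. Once an edge has been scanned, one of its ends is exhausted, so $\alpha_i+\beta_j\ge v_{ij}/\sigma_i$ on $F$. Moreover, $\sum_i\sigma_i\alpha_i\le V$ and $\sum_j\kappa_j\beta_j\le V$. The claim follows by weak duality.

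(b) A job placed on $j$ either sends its entire supply to $j$ or exhausts $j$, and only one job can do the latter. For unit supplies and capacities, it does both.

(c) Call machine $j$ \emph{available} if, in the run on $F_{-i}$, it has capacity left when the scan reaches the position of $(i,j)$. The runs on $F$ and $F_{-i}$ agree until $i$ first sends something. Hence, $i$ receives its best edge to an available machine. Adding edges of $i$ does not change which machines are available. The other two operations amount to lowering a supply to $0$ and raising a capacity from~$0$. Scanning an edge maps the remaining supply and capacity $(x,z)$ at its ends to $(\max\{x-z,0\},\max\{z-x,0\})$. By induction, all remaining supplies in the new run are at most those in the old run, and all remaining capacities are at least those in the old run. So available machines stay available.
\end{proof}

The second tool says that a set of machines is worth more when there are more jobs and fewer other machines.

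\begin{lemma}[Shapley~\cite{Sha62}]\label{lem:shapley}
Fix $F$ and rational $\sigma,\kappa$, and let $f(J,K)$ be the value of the linear program for the edges of $F$ between jobs $J$ and machines $K$. If $J\subseteq J'$, $K'\subseteq K$ and $Z\cap K=\emptyset$, then
\[
f(J,K\cup Z)-f(J,K)\le f(J',K'\cup Z)-f(J',K').
\]
\end{lemma}

\begin{proof}
After scaling and splitting jobs and machines into unit copies, $f$ is the maximum weight of a bipartite matching. Let $X$ and $Y$ be optimal matchings for $(J,K\cup Z)$ and $(J',K')$. A component of $X\cup Y$ that meets $Z$ is a path that starts in $Z$ with an edge of $X$. It enters jobs by edges of $X$ and machines by edges of $Y$. So its jobs lie in $J$ and its other machines lie in $K'$. Exchanging $X$ and $Y$ on all these paths gives matchings for $(J,K)$ and $(J',K'\cup Z)$ of the same total weight.
\end{proof}

We now introduce the quantities on which the mechanism is based. They refer to the reported set $E$ unless we name another set. We use the constants
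\[
R=32,\qquad \theta=\tfrac1{10},\qquad \mu=\tfrac1{50},\qquad \delta=5\cdot10^{-11},\qquad w_n=100^n\quad(n\in\mathbb Z).
\]

\paragraph{Levels.}
The \emph{level} of job $i$ is $\ell(i)=\lfloor\log_R s_i\rfloor$, and that of machine $j$ is $\ell(j)=\lfloor\log_R c_j\rfloor$. Every edge $(i,j)$ has $\ell(j)\ge\ell(i)$. It is \emph{tight} if $\ell(j)\le\ell(i)+1$, in which case $s_i>c_j/R^2$. Otherwise it is \emph{loose}, and $s_i<c_j/R$. We write $\J_{\le u}$, $\J_{=u}$ and $\J_{\ge u}$ for the jobs of level at most, exactly, and at least~$u$.

Let $a_t$ be the maximum value of a matching of tight edges into machines of level $t$. Let $\Match_t$ be the output of $\Greedy$ on these edges with unit supplies and capacities. For a set $J$ of jobs and a set $K$ of levels, consider the loose edges from $J$ to machines with level in $K$, with supplies $s_i$ and capacities $c_j/R$. Let $\lambda(J,K)$ be the value of the linear program, and $\Pack(J,K)$ the output of $\Greedy$, for these data. By Lemma~\ref{lem:greedy}(a), $\Match_t$ has value at least $a_t/2$ and $\Pack(J,K)$ has value at least $\lambda(J,K)/2$. Define
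\[
S_t=\sum_{t'\ge t}a_{t'},\qquad B_t=\lambda\bigl(\J_{\le t-2},[t,\infty)\bigr).
\]
Level $t$ is \emph{open} if $B_t>S_t$, and \emph{closed} otherwise. Only finitely many levels are open. We write $O_p$ and $C_p$ for the sets of open and closed levels that are at least~$p$, and $a(K)=\sum_{t\in K}a_t$.

\paragraph{Bands.}
Let $T_u$ be the sum, over all $t$, of the maximum value of a matching of tight edges from $\J_{\ge u}$ into machines of level~$t$. Note that $T_u\le S_u$. Let
\[
L_u=\lambda(\J_{\ge u},\mathbb Z),\qquad \Omega_u=T_u+L_u,\qquad \Omega=\max_u\Omega_u .
\]
The numbers $T_u$, $L_u$ and $\Omega_u$ are non-increasing in $u$, are monotone in $E$, and depend only on the edges of $\J_{\ge u}$. If $w_n\le\Omega$, we define
\[
p_n=\max\{u\mid\Omega_u\ge w_n\},\qquad I_n=\{i\in\J\mid p_n\le\ell(i)<p_{n-1}\},
\]
and call $I_n$ the $n$-th \emph{band}. The levels $p_n$ are non-increasing in $n$, so the bands are disjoint. Some of them may be empty. The three \emph{groups} of $n$ are $\J_{=p_n}$, $\J_{=p_n-1}$ and $\J_{\le p_n-2}$.

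To measure how much of the first $w_n$ units of value comes from loose edges, we set, for every $n$,
\[
x_n=\frac1{w_n}\max_u\,\min\{L_u,\,w_n-T_u\}.
\]
Suppose that $p=p_n$ is defined. The minimum equals $L_u$ for $u>p$ and $w_n-T_u$ for $u\le p$. Therefore,
\begin{equation}\label{eq:x}
x_nw_n=\max\{L_{p+1},\,w_n-T_p\},\qquad\text{and so}\qquad L_{p+1}\le x_nw_n\le L_p .
\end{equation}
Bands are coupled in pairs. For even $n$, the \emph{scores} of bands $n$ and $n+1$ are
\[
z_n=x_{n+1}-2\theta,\qquad
z_{n+1}=\begin{cases}x_{n+1}-\theta,&\text{if }x_n<\theta,\\ x_{n+1}-3\theta,&\text{otherwise.}\end{cases}
\]

\paragraph{The mechanism.}
Let $e^*$ be the first edge of $E$ in a fixed order of all pairs by non-increasing value. Let $i^*$ be its job and $v^*$ its value. We call $e^*$ \emph{dominant} if $v^*\ge\delta\,\Omega(E_{-i^*})$. An index $n$ is \emph{active} for job $i$ if
\[
w_n\le\Omega(E)\qquad\text{and}\qquad\Omega(E_{-i})<w_{n+4}.
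\]
Unless there is a dominant edge, the mechanism \Assign{} (Algorithm~\ref{alg:assign}) makes each job a number of offers and gives it the best one. Offers (O1) and (O2) go to jobs at or below level $p_n$ and follow the division into open and closed levels. Offers (O3) and (O4) go to the jobs of a band, which are offered tight edges if its score is clearly negative and loose edges if it is clearly positive.

\begin{algorithm}[tb]
\DontPrintSemicolon
\KwIn{set of edges $E$}
\KwOut{assignment}
\caption{\textsc{Assign}($E$)}\label{alg:assign}
\lIf{$E=\emptyset$}{\Return $\emptyset$}
\lIf{$e^*$ is dominant}{\Return $\{e^*\}$}
\ForEach{job $i$ and index $n$ that is active for $i$}{
  \If{$\ell(i)\le p_n$}{
    (O1) offer $i$ its edges in $\Match_t$, for all $t\in C_{p_n}$\;
    (O2) offer $i$ its edge in $\Pack(G,O_{p_n})$, where $G$ is the group of $n$ containing $i$\;
  }
  \If{$i\in I_n$ {\bf and} $z_n(E_{-i})<-\mu$}{
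    (O3) offer $i$ its edges in $\Match_t$, for all closed $t$\;
  }
  \If{$i\in I_n$ {\bf and} $z_n(E_{-i})>\mu$}{
    (O4) offer $i$ its edge in $\Pack(I_n,(-\infty,p_{n-1}))$\;
  }
}
\Return a most valuable offered edge for each job that has an offer\;
\end{algorithm}

Our main result is the following.

\begin{theorem}\label{thm:main}
\Assign{} is a deterministic strategyproof mechanism with ratio at most $3\cdot10^{13}$.
\end{theorem}

We prepare the proof with a sequence of lemmas. The first shows that a single job has little effect on the score of its own band.

\begin{lemma}\label{lem:influence}
Suppose that there is no dominant edge and that $n$ is active for some job. Then $w_n\le\Omega<2w_{n+4}$, and $|z_n(E)-z_n(E_{-i})|\le\mu$ for all $i\in I_n$.
\end{lemma}

\begin{proof}
A job has tight edges into at most two levels. Deleting it therefore lowers each $T_u$ by at most $2v^*$, each $L_u$ by at most $v^*$, and $\Omega$ by at most $3v^*$. As $e^*$ is not dominant, $v^*<\delta\Omega$. Since $n$ is active for some job, $(1-3\delta)\Omega<w_{n+4}$, which gives $\Omega<2w_{n+4}$. Consequently, $2v^*<4\delta\cdot10^8w_n=\mu w_n$. Deleting a job thus changes each of $x_n$ and $x_{n+1}$ by at most~$\mu$. This proves the claim for even~$n$.

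For odd $n$, we also have to check that the case in the definition of $z_n$ does not change. A job $i\in I_n$ has level below $q=p_{n-1}$, so it does not affect $T_u$ and $L_u$ for $u\ge q$. Hence, $p_{n-1}(E_{-i})=q$, and \eqref{eq:x} gives $x_{n-1}(E_{-i})=x_{n-1}(E)$.
\end{proof}

Next, we show that the offers respect the capacities.

\begin{lemma}\label{lem:feasible}
Each machine $j$ receives either at most one job, or jobs of total size at most $32c_j/R$.
\end{lemma}

\begin{proof}
We may assume that there is no dominant edge. Let $t=\ell(j)$. The tight edges offered at $j$ come from the matching $\Match_t$, so there is at most one.

Now consider the loose edges offered at $j$. By Lemma~\ref{lem:influence}, at most five indices are active for any of the jobs, so (O2) uses at most $15$ runs of $\Pack$. An offer (O4) at $j$ for index $n$ requires
\begin{equation}\label{eq:range}
p_n+2\le t<p_{n-1},
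\end{equation}
which holds for at most one $n$. By Lemma~\ref{lem:greedy}(b), each of these at most $16$ runs places a total size of at most $2c_j/R$ on~$j$.

It remains to rule out that $j$ is offered both by a tight edge to a job $k$ and by a loose edge to a job~$i$. Tight offers require $t$ to be closed, so $i$ must have an offer (O4) for an index $n$ that satisfies~\eqref{eq:range}. Since $\ell(k)\in\{t-1,t\}$, we get $p_n<\ell(k)\le t<p_{n-1}$. An offer (O1) to $k$ would require an index $m$ with $\ell(k)\le p_m\le t$, but no $p_m$ lies strictly between $p_n$ and $p_{n-1}$. So $k$ has an offer (O3), and its index is $n$ because $k\in I_n$. Then $z_n(E_{-k})<-\mu$ and $z_n(E_{-i})>\mu$, which contradicts Lemma~\ref{lem:influence}.
\end{proof}

We show that reporting more edges never harms a job.

\begin{lemma}\label{lem:sp}
\Assign{} is strategyproof.
\end{lemma}

\begin{proof}
Let $E_{-i}\subseteq E'\subseteq E$ with $E'\neq\emptyset$, and let $u=\ell(i)$. Primes mark quantities for~$E'$.

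If $E$ has a dominant edge of $i$, then $i$ receives its best edge. If $E$ has a dominant edge of another job, then this edge is dominant in $E'$ as well, and $i$ receives nothing in both cases. So let $E$ have no dominant edge. If $E'$ had a dominant edge of $i$, the first edge of $E$ would belong to $i$ and be dominant too. If $E'$ has a dominant edge of another job, $i$ receives nothing. We may thus assume that neither set has a dominant edge. We show that every offer to $i$ for $E'$ is matched by an offer for $E$ of at least the same value.

An index that is active for $i$ under $E'$ is active for $i$ under~$E$. Furthermore:
\begin{enumerate}
\item[(i)] For $t\in\{u,u+1\}$, we have $B_t=B_t'$ and $S_t\ge S'_t$. So, if $t$ is closed for $E'$, it is closed for~$E$.
\item[(ii)] For $t\ge u+2$, we have $S_t=S'_t$ and $B_t\ge B'_t$. So, if $t$ is open for $E'$, it is open for~$E$.
\item[(iii)] If $u\le p'_n$, then $p_n=p'_n$. Indeed, for $p=p'_n$ we have $\Omega_p\ge\Omega'_p\ge w_n$ and $\Omega_{p+1}=\Omega'_{p+1}<w_n$.
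\end{enumerate}

An offer (O1) is matched by (i), (iii) and Lemma~\ref{lem:greedy}(c).

For an offer (O2), the level $p_n$ and the group $G$ are the same for both reports by (iii). Every loose edge from $G$ into a level $t\ge p_n$ has $t\ge u+2$. This is clear if $G=\J_{=u}$, and otherwise $u\le p_n-2$. By (ii), passing from $E'$ to $E$ only adds machines and edges of $i$ to the input of $\Pack$. So Lemma~\ref{lem:greedy}(c) applies.

For (O3) and (O4), note that $i\in I_n$ is equivalent to $w_{n-1}\le\Omega_{u+1}<w_n$. This condition and the score $z_n(E_{-i})$ do not depend on the report of~$i$. An offer (O3) is therefore matched by (i) and Lemma~\ref{lem:greedy}(c). For (O4), we have $u<p'_{n-1}$, so $p_{n-1}=p'_{n-1}$ by (iii). Since $p_n\ge p'_n$, we get $I_n\subseteq I'_n$. Passing from $E'$ to $E$ thus only deletes other jobs and adds edges of $i$, and Lemma~\ref{lem:greedy}(c) applies once more.
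\end{proof}

We turn to the value of the assignment. The next lemma justifies the division into open and closed levels: the tight value given up on open levels is covered by their loose value, and closed levels have little loose value.

\begin{lemma}\label{lem:leader}
For every level $p$, we have $a(O_p)\le\lambda(\J,O_p)$. Moreover, $\lambda(G,C_p)\le S_p$ for each $G\in\{\J_{=p},\J_{=p-1},\J_{\le p-2}\}$.
\end{lemma}

\begin{proof}
Let $[t,h]$ be a maximal interval of levels in $O_p$, and let $J=\J_{\le t-2}$. Level $t$ is open and level $h+1$ is closed, and $B_{h+1}\ge\lambda(J,[h+1,\infty))$. With Lemma~\ref{lem:shapley} in the last step,
\begin{align*}
a([t,h])=S_t-S_{h+1}&\le B_t-B_{h+1}\\
&\le\lambda(J,[t,\infty))-\lambda(J,[h+1,\infty))\\
&\le\lambda(\J,O_t)-\lambda(\J,O_{h+1}).
\end{align*}
The sum of the right-hand sides over all maximal intervals telescopes to $\lambda(\J,O_p)$.

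For the second claim, let $u=p$, $p-1$ or $p-2$, respectively, and let $t$ be the lowest closed level with $t\ge u+2$. All loose edges from $G$ into $C_p$ end at level $t$ or higher, and $G\subseteq\J_{\le t-2}$. Hence, $\lambda(G,C_p)\le B_t\le S_t\le S_p$.
\end{proof}

From now on, $W$ denotes the value of the assignment returned by \Assign. We show that, unless $W$ is large, the machines of level at least $p_n$ can only hold a value of order~$w_n$.

\begin{lemma}\label{lem:cut}
Suppose that there is no dominant edge and that $n$ is active for all jobs. For $p=p_n$, we have
\begin{align}
a(O_p)&\le L_{p+1}+2W,\label{eq:open}\\
L_p&\le L_{p+1}+2W+S_p,\label{eq:L}\\
S_p&\le 6W+2w_n,\label{eq:S}\\
\lambda(\J,[p,\infty))&\le 20W+7w_n.\label{eq:all}
\end{align}
\end{lemma}

\begin{proof}
The three groups of $n$ partition $\J_{\le p}$, and (O2) offers every edge of $\Pack(G,O_p)$ for each group~$G$. Hence,
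\begin{equation}\label{eq:groups}
\sum_G\lambda(G,O_p)\le2W .
\end{equation}
The remaining jobs have loose value $L_{p+1}$ in total. So $\lambda(\J,O_p)\le L_{p+1}+2W$, and \eqref{eq:open} follows from Lemma~\ref{lem:leader}. By the same lemma and \eqref{eq:groups},
\[
L_p\le L_{p+1}+\lambda(\J_{=p},O_p)+\lambda(\J_{=p},C_p)\le L_{p+1}+2W+S_p ,
\]
which is~\eqref{eq:L}.

The matchings $\Match_t$ with $t\in C_p$ have total value at least $a(C_p)/2$. Their edges of jobs in $\J_{\ge p+1}$ have value at most $T_{p+1}$. All their other edges are offered by (O1). Each job has at most two of these, so they have value at most $2W$. Thus, $a(C_p)\le4W+2T_{p+1}$. Adding \eqref{eq:open} and using $T_{p+1}+L_{p+1}<w_n$ gives~\eqref{eq:S}.

Finally, \eqref{eq:groups} and Lemma~\ref{lem:leader} give $\lambda(\J,[p,\infty))\le L_{p+1}+2W+3S_p$. This implies \eqref{eq:all} by \eqref{eq:S} and $L_{p+1}<w_n$.
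\end{proof}

The last lemma shows that a band secures a value of order $w_n$ when its score is away from zero and agrees with the kind of value that the band contains.

\begin{lemma}\label{lem:band}
Suppose that there is no dominant edge and that $n-1$ and $n$ are active for all jobs. Then $W\ge w_n/800$ in each of the following cases:
\begin{enumerate}
\item[(a)] $z_n<-2\mu$ and $x_n\le3\theta$;
\item[(b)] $z_n>2\mu$ and $x_n\ge\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=p_n$ and $q=p_{n-1}$.

(a) By Lemma~\ref{lem:influence}, (O3) applies to all jobs of $I_n$. Consider a closed level $t$ with $p\le t<q$. A job with a tight edge into level $t$ belongs to $I_n$ or has level $p-1$. So all edges of $\Match_t$ are offered, by (O3) or (O1). As every job has at most two such edges, $a(C_p\cap[p,q))\le4W$. Using \eqref{eq:S} for $n-1$ and \eqref{eq:open} for $n$, we get
\[
S_p\le S_q+4W+a(O_p)\le12W+2w_{n-1}+L_{p+1}.
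\]
By \eqref{eq:x}, $L_{p+1}\le3\theta w_n$. Together with $T_p\le S_p$ and \eqref{eq:L}, this yields
\[
w_n\le T_p+L_p\le2S_p+L_{p+1}+2W\le26W+4w_{n-1}+3L_{p+1}\le26W+0.94\,w_n .
\]
Hence, $W\ge0.06\,w_n/26\ge w_n/800$.

(b) By Lemma~\ref{lem:influence}, (O4) applies to all jobs of $I_n$, so $\lambda(I_n,(-\infty,q))\le2W$. A job of $\J_{\ge p}$ with an edge into a level below $q$ belongs to $I_n$. Using \eqref{eq:x} for $n$ and \eqref{eq:all} for $n-1$, we get
\[
0.1\,w_n\le L_p\le\lambda(I_n,(-\infty,q))+\lambda(\J,[q,\infty))\le22W+0.07\,w_n .
\]
Hence, $W\ge0.03\,w_n/22\ge w_n/800$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is an assignment by Lemma~\ref{lem:feasible}, and the mechanism is strategyproof by Lemma~\ref{lem:sp}. It remains to bound the ratio for $E\ne\emptyset$.

Consider an optimal assignment. Its loose edges, scaled by $1/R$, are feasible for the linear program that defines $\lambda(\J,\mathbb Z)$. It has fewer than $R^2$ tight edges on each machine, and the best one on each machine together form a matching. Therefore,
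\[
\OPT(E)\le R\,\lambda(\J,\mathbb Z)+R^2\sum_t a_t\le R^2\,\Omega .
\]

If $e^*$ is dominant, then $\Omega\le\Omega(E_{-i^*})+3v^*\le(2\cdot10^{10}+3)W$.

Otherwise, let $n$ be the even integer with $w_{n+1}\le\Omega<w_{n+3}$. The indices $n-1$, $n$ and $n+1$ are active for all jobs. We distinguish four cases.

\emph{First case:} $z_{n+1}<-2\mu$. Then $x_{n+1}<3\theta$, and Lemma~\ref{lem:band}(a) applies to $n+1$.

\emph{Second case:} $z_{n+1}>2\mu$. Then $x_{n+1}>\theta$, and Lemma~\ref{lem:band}(b) applies to $n+1$.

\emph{Third case:} $|z_{n+1}|\le2\mu$ and $x_n<\theta$. Then $z_n=z_{n+1}-\theta<-2\mu$ because $\theta>4\mu$, and Lemma~\ref{lem:band}(a) applies to~$n$.

\emph{Fourth case:} $|z_{n+1}|\le2\mu$ and $x_n\ge\theta$. Then $z_n=z_{n+1}+\theta>2\mu$, and Lemma~\ref{lem:band}(b) applies to~$n$.

In all four cases, $W\ge w_n/800$, so $\Omega<10^6w_n\le8\cdot10^8\,W$. With or without a dominant edge, we conclude that
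\[
\OPT(E)\le R^2(2\cdot10^{10}+3)\,W\le3\cdot10^{13}\,W.\qedhere
\]
\end{proof}

Although levels and indices range over all integers, only few of them matter.

\begin{theorem}
\Assign{} can be implemented to run in polynomial time.
\end{theorem}

\begin{proof}
The number of levels between the lowest and the highest level of a job or machine is polynomial in the encoding length of the instance. Outside this range, $S_t$, $T_t$ and $L_t$ are constant and there are no machines to classify. Inside it, $a_t$, $B_t$, $T_t$ and $L_t$ are obtained from polynomially many matching and transportation problems, for $E$ and for each set $E_{-i}$. By Lemma~\ref{lem:influence}, at most five indices are active, and they are determined by~$\Omega$. The offers then come from polynomially many runs of \Greedy.
\end{proof}

The same mechanism handles sizes that depend on the machine to a limited extent.

\begin{corollary}
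Suppose that job $i$ has size $s_{ij}$ on machine $j$, where $s_i\le s_{ij}\le\Delta s_i$ for an integer $\Delta\ge1$. Then there is a deterministic polynomial-time strategyproof mechanism with ratio $O(\Delta^2)$.
\end{corollary}

\begin{proof}
Discard the edges with $s_{ij}>c_j$ and run \Assign{} with sizes $s_i$ and $R=32\Delta$. None of the lemmas depends on the value of~$R$. By Lemma~\ref{lem:feasible}, each machine receives a single job or jobs with $\sum s_{ij}\le\Delta\cdot32c_j/R=c_j$. Every assignment for the sizes $s_{ij}$ is one for the sizes $s_i$. So the proof of Theorem~\ref{thm:main} bounds the ratio by $R^2(2\cdot10^{10}+3)$.
\end{proof}

\section{Identical Capacities}

In this section, all machines have capacity~$1$. No job is then large for one machine and small for another, and a single comparison suffices. Let $E^{\mathrm l}$ contain the edges of the \emph{large} jobs, those with $s_i>1/2$, and let $E^{\mathrm s}$ contain the edges of the other, \emph{small}, jobs. Define
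\[
T=\LP(E^{\mathrm l},\mathbf 1,\mathbf 1),\qquad L=\LP(E^{\mathrm s},s,\mathbf 1).
\]
The mechanism \textsc{AssignIC} returns $\Greedy(E^{\mathrm l},\mathbf 1,\mathbf 1)$ if $T/2\ge L/3$, and $\Greedy(E^{\mathrm s},s,\tfrac12\mathbf 1)$ otherwise.

\begin{theorem}
For identical capacities, \textsc{AssignIC} is a deterministic polynomial-time strategyproof mechanism with ratio at most~$5$.
\end{theorem}

\begin{proof}
Both outputs are assignments by Lemma~\ref{lem:greedy}(b). By Lemma~\ref{lem:greedy}(a), with $r=1$ and $r=2$, their values are at least $T/2$ and $L/3$, respectively. The returned value is thus at least $\max\{T/2,L/3\}\ge(T+L)/5$. A machine holds at most one large job, so $\OPT(E)\le T+L$.

A large job that hides edges leaves $L$ unchanged and does not increase~$T$. If the large jobs are served after it hides edges, they are therefore also served when it reports truthfully, and Lemma~\ref{lem:greedy}(c) shows that hiding gains nothing. The same argument applies to a small job, with the roles of $T$ and $L$ exchanged.
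\end{proof}

The lower bound of $2$ in~\cite{DG10} uses unit sizes, unit capacities and a job that hides an edge. The best deterministic ratio for identical capacities therefore lies between $2$ and~$5$.

\end{document}
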